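# L-theory orientations and classical characteristic classes: a proof by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Hu proved that the Levitt–Ranicki orientations of topological bundles and spherical fibrations are equivalent to the classical 2-local characteristic classes and to Sullivan's KO-orientation. We give a short proof. The classical classes vanish on the homotopy fibres of the orientations, so they descend to the L-spectra by exactness. No product formulas for chain complexes with coefficients are needed.

## 1. The theorem

Let
$$L^q\longrightarrow L^s\xrightarrow{\,p\,}L^n\xrightarrow{\,\partial\,}\Sigma L^q$$
be the cofibre sequence of the 1-connective quadratic, 0-connective symmetric and ½-connective normal L-spectra of $\mathbb Z$. The Levitt–Ranicki orientations are maps
$$\sigma^s:MSTOP\to L^s,\qquad \sigma^n:MSG\to L^n.$$

The classical invariants are:

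- the Morgan–Sullivan class $l^{TOP}\in H^{4*}(BSTOP;\mathbb Z_{(2)})$;
- the Brumfiel–Morgan classes $l^G\in H^{4*}(BSG;\mathbb Z/8)$ and $k^G\in H^{4*+3}(BSG;\mathbb Z/2)$;
- the part $R$ of $VSq^1V$ in degrees $4*+1$, where $V=1+v_2+v_4+\cdots$ is the total Wu class;
- Sullivan's orientation $\Delta:MSTOP\to KO[\frac12]$.

Write $U$ for Thom classes and $\rho_d$ for reduction mod $d$. For an $MSO$-module $E$, let $x:\Sigma^4E\to E$ be multiplication by $[\mathbb{CP}^2]$. For a graded cohomology class $a$ on $E$, put $(\tau a)_m=x^*a_{m+4}$. Call $a$ *periodic* if $\tau a=a$. Rings and modules are understood up to homotopy.

**Theorem.** *In (1)–(3), localize at 2.*

1. *There are unique periodic classes $l^s,r^s$ on $L^s$ that pull back along $\sigma^s$ to $l^{TOP}U$ and $RU$. They define an equivalence*
$$L^s\simeq\prod_{i\ge0}\big(\Sigma^{4i}H\mathbb Z_{(2)}\times\Sigma^{4i+1}H\mathbb Z/2\big).$$
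2. *There are unique periodic classes $l^n,r^n,k^n$ on $L^n$ that pull back along $\sigma^n$ to $l^GU$, $RU$ and $k^GU$. With $l^n_0$ replaced by the Postnikov truncation $L^n\to H\mathbb Z_{(2)}$, which lifts it, they define an equivalence*
$$L^n\simeq H\mathbb Z_{(2)}\times\prod_{i\ge0}\big(\Sigma^{4i+1}H\mathbb Z/2\times\Sigma^{4i+3}H\mathbb Z/2\times\Sigma^{4i+4}H\mathbb Z/8\big).$$
3. *We have $p^*l^n=\rho_8l^s$, $p^*r^n=r^s$ and $p^*k^n=0$.*
4. *There is an equivalence of ring spectra $L^s[\frac12]\simeq ko[\frac12]$ carrying $\sigma^s$ to $\Delta$. Also $L^n[\frac12]\simeq H\mathbb Z[\frac12]$, and this carries $\sigma^n$ to $U$.*

**Corollary.** *For an oriented stable spherical fibration $\xi$ over a finite complex, the following are equivalent at 2:*

- *(a) its $L^n$-orientation lifts to $L^s$;*
- *(b) $k^G(\xi)=0$ and $l^G(\xi)$ lifts to $\mathbb Z_{(2)}$-coefficients;*
- *(c) its Madsen–Milgram obstruction classes vanish;*
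- *(d) it has a TOP reduction.*

*Away from 2, TOP reductions correspond to $KO[\frac12]$-orientations refining the given orientation.*

### Earlier work

Taylor and Williams [TW] determined the local homotopy types of the L-spectra. They constructed classes pulling back to $l^{TOP}U$ and $l^GU$, but left open the identification of their class of degree $4*+1$ on $MSG$; see [RW, §6]. A modern treatment of the splittings is in [HLN]. Away from 2, Land and Nikolaus [LN] give an $E_\infty$-equivalence between real K-theory and L-theory, and Banagl [Ba, Prop. 3.3] compares the orientations of $MSPL$.

The full comparison, which answers questions of Brumfiel and of Taylor–Williams, is the main theorem of Hu [Hu]. His is the only complete proof I know. It constructs bordism invariants of quadratic, symmetric and normal $\mathbb Z/2^j$-complexes and proves their product formulas. It uses these to build classes on the L-spectra, and then matches normalizations on maps that are not Poincaré transversal.

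### What is new

The contribution here is the proof at 2. If $F$ is the fibre of an orientation $M\to L$, the sequence
$$H^*(L)\to H^*(M)\to H^*(F)$$
is exact. So we need only evaluate the classical classes on cycles whose image in L-theory is *zero*. This removes the products of $\mathbb Z/2^j$-complexes, the separate construction of classes on $L$, and the matching of normalizations. We assume no splitting of an L-spectrum, and we do not use the Brumfiel–Morgan Whitney sum formulas. The proof also gives uniqueness, at the level of spectra.

Detecting classes on singular $\mathbb Z/d$-manifolds is Sullivan's method. The use of $MSO$-module structures comes from [TW] and [HLN]. The odd-primary proof is the standard Conner–Floyd argument, included for completeness.

## 2. The two theories being compared

A $\mathbb Z/d$-manifold is an oriented manifold whose boundary is identified with $d$ copies of a closed one. The same terminology applies to Poincaré spaces, normal spaces and their algebraic analogues.

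Put $\Omega_m(X;\mathbb Z/d)=\pi_m(MSO\wedge X;\mathbb Z/d)$. For $a\in H^*(BSO)$ and $b\in H^*(X)$, let $\langle a\cdot b,z\rangle$ be the value of $aU\times b$ on an element $z$ of this group. If $z=[N,f]$, this is $\langle a(\nu_N)f^*b,[N]\rangle$. Thus characteristic classes are evaluated on normal bundles, and our Wu classes satisfy $v_jU=\chi(Sq^j)U$.

For an $MSO$-module $E$, the action gives a homomorphism
$$\Omega_m(E;\mathbb Z/d)\to\pi_m(E;\mathbb Z/d),\qquad z\mapsto\bar z,$$
which commutes with module maps. For $E=MSTOP$ or $MSG$ and a transversal map $f$, the element $\overline{[N,f]}$ is the class of the preimage of the base.

### 2.1. L-theory

We use the following foundations. See [R1], [LR], [R3, §§2, 15, 16 and Appendix B] and [KMM].

**(L1) Groups.** For $m\ge0$ the homotopy groups are as follows, except that $\pi_0L^n=\mathbb Z$.

| $m \bmod 4$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
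| $\pi_mL^s$ | $\mathbb Z$ | $\mathbb Z/2$ | 0 | 0 |
| $\pi_mL^n$ | $\mathbb Z/8$ | $\mathbb Z/2$ | 0 | $\mathbb Z/2$ |

In degree $4i$ both are generated by $x^i=x^i\cdot1$. Multiplication by $x$ is bijective on the groups of positive degree. The lowest nonzero homotopy group of $L^q$ is $\pi_2=\mathbb Z/2$.

**(L2) Orientations.** The maps $\sigma^s,\sigma^n,p$ are maps of commutative rings, $\partial$ is $L^s$-linear, and $\sigma^n$ restricts to $p\sigma^s$ on $MSTOP$. The TOP reductions of $\xi$ correspond to the lifts through $p$ of its orientation $Th(\xi)\to MSG\to L^n$ [R3, Prop. 16.1].

**(L3) Cycles.** Above the truncation range, these spectra are the bordism spectra of symmetric Poincaré complexes and of normal complexes. The spectrum $MSG$ is the bordism spectrum of normal spaces. The orientations send a space to its chain complex.

With coefficients $\mathbb Z/d$ one obtains bordism of $\mathbb Z/d$-objects, since these are the relative cycles for the $d$-fold sum map. In particular, a $\mathbb Z/d$-Poincaré space $Y$ has a symmetric signature $\sigma^s(Y)$ with $p_*\sigma^s(Y)=\sigma^n_*[Y]$. If $\dim Y=4i$, then
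$$\sigma^s(Y)=\operatorname{sign}(Y)\,x^i\in\pi_{4i}(L^s;\mathbb Z/d)\cong\mathbb Z/d.\tag{2.1}$$
Indeed, the signature mod $d$ is a bordism invariant by Novikov additivity, and it is 1 on the generator $x^i$.

A normal complex $C$ comes with a symmetric structure and a chain bundle. Chain bundles glue along pushouts. Their mod 2 reductions have natural Wu classes $v_j\in H^j(C;\mathbb Z/2)$, which for a spherical fibration are the usual ones [R2, §9], [We], [R4].

### 2.2. The classical classes

From here through §5, everything is localized at 2. Let $\mathcal L$ be the restriction of $l^{TOP}$ to $BSO$. It is a multiplicative lift of the Hirzebruch class, with $\rho_2\mathcal L=V^2$ [MS, §3].

A *system* on a spectrum $X$ is a triple $c=(l,r,k)$ of graded classes in degrees $4*$, $4*+1$ and $4*+3$. The classes $r$ and $k$ have coefficients $\mathbb Z/2$. There are two types:

- *symmetric*: $l$ has coefficients $\mathbb Z_{(2)}$, and $k=0$;
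- *normal*: $l$ has coefficients $\mathbb Z/8$.

Write $c_m$ for the component of degree $m$. The *period* of $c$ on $z\in\Omega_m(X;\mathbb Z/d)$ is the element of $\mathbb Z/d$ given by
$$P_c(z)=\begin{cases}\langle\mathcal L\cdot l,z\rangle+4\langle R\cdot k,z\rangle,&m\equiv0\pmod 4,\\ \langle V^2\cdot r,z\rangle+\langle R\cdot\rho_2l,z\rangle,&m\equiv1\pmod 4,\\ \langle V^2\cdot k,z\rangle,&m\equiv3\pmod 4.\end{cases}$$
In the first line $d=8$ for normal systems, and $d$ is any power of 2 for symmetric ones. In the other lines $d=2$.

Periods are additive in $c$ and in $z$, and natural in $X$. Since $\mathcal L[\mathbb{CP}^2]=1$ and $R(\mathbb{CP}^2)=0$,
$$P_c(\mathbb{CP}^2\times z)=P_c(z).\tag{2.2}$$

The *classical systems* are $(l^{TOP}U,RU,0)$ on $MSTOP$ and $(l^GU,RU,k^GU)$ on $MSG$. Write $P$ for their periods. We quote the following from the constructions of these classes in [MS] and [BM, §3, Thm. 5.4, §8]. We need (G1)–(G3) only for $m\ge8$.

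**(G1)** If $m\equiv0$ and $z\in\Omega_m(MSTOP;\mathbb Z/d)$, then $P(z)=\operatorname{sign}(\bar z)$.

**(G2)** If $m\equiv3$ and $z\in\Omega_m(MSG;\mathbb Z/2)$, then $P(z)$ is the obstruction to making $z$ Poincaré transversal by a bordism. So if $P(z)=0$, then $\bar z$ is the class of a $\mathbb Z/2$-Poincaré space.

**(G3)** If $m\equiv0$ and $z\in\Omega_m(MSG;\mathbb Z/8)$, that obstruction is $P(\rho_2\delta z)$, where $\delta$ is the Bockstein. If it vanishes, then $\bar z$ is the class of a $\mathbb Z/8$-Poincaré space $Y$ with $P(z)=\operatorname{sign}(Y)$.

**(G4)** We have $\rho_2l^G=V^2$. On $BSTOP$ we have $l^G=\rho_8l^{TOP}$ and $k^G=0$.

None of (G1)–(G4) involves an L-spectrum, and none of (L1)–(L3) involves $l^{TOP}$, $l^G$ or $k^G$.

Finally, put $H=H\mathbb Z_{(2)}$. The spectrum $MSO$ is 2-locally a wedge of Eilenberg–Mac Lane spectra [Wa], so its Thom class has a section $t:H\to MSO$.

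## 3. Periods vanish on the kernel of the orientation

Let $\sigma:M\to L$ be either orientation.

**Lemma 1.** *Let $X$ be bounded below and of finite type over $\mathbb Z_{(2)}$. A system on $X$ whose periods all vanish is zero.*

*Proof.* Suppose inductively that the components below degree $m$ vanish. Then $P_c(z)$ is the value of $c_m$ on the image of $z$ in $H_m(X;\mathbb Z/d)$. Every homology class is such an image, because of the section $t$. Since
$$H^m(X;\mathbb Z/d)=\operatorname{Hom}(H_m(X;\mathbb Z/d),\mathbb Z/d),$$
we get $c_m=0$ mod $d$. This settles finite coefficients. For coefficients $\mathbb Z_{(2)}$, the class $c_m$ is divisible by every power of 2 in a finitely generated module, so it is zero. ∎

**Lemma 2.** *There is $\phi\in\pi_3MSG$ with $\sigma^n_*\phi\ne0$.*

*Proof.* We have $\pi_3BSG=\mathbb Z/2$ and $\pi_3BSTOP=0$. So the nontrivial spherical fibration $\xi$ over $S^3$ has no TOP reduction. By (L2), the composite
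$$Th(\xi)\to MSG\xrightarrow{\partial\sigma^n}\Sigma L^q$$
is essential. Its source has cells in dimensions 0 and 3, and its target is 2-connected with $\pi_3=\mathbb Z/2$. It is therefore nonzero on $H_3$, and hence on $\Omega_3$. Thus some $z\in\Omega_3(MSG)$ has nonzero image in $\Omega_3(\Sigma L^q)\cong\pi_3\Sigma L^q$. Take $\phi=\bar z$. ∎

**Proposition 3.** *Let $z\in\Omega_m(M;\mathbb Z/d)$, with $m$ and $d$ as in the definition of periods. If $\sigma_*\bar z=0$, then $P(z)=0$.*

*Proof.* By (2.2) we may assume $m\ge12$.

*Case $m\equiv3$.* For $MSTOP$ the period is zero by definition. For $MSG$, consider the homomorphism
$$A:\Omega_m(MSG;\mathbb Z/2)\to\pi_m(L^n;\mathbb Z/2)=\mathbb Z/2,\qquad A(z)=\sigma^n_*\bar z.$$
It is nonzero, by Lemma 2 and multiplication by $x$. If $P(z)=0$, then $\bar z$ is the class of a Poincaré space by (G2), so $A(z)$ comes from $\pi_m(L^s;\mathbb Z/2)=0$. Thus $\ker P\subseteq\ker A$. The first subgroup has index at most 2 and the second has index 2. Hence
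$$P=A.\tag{3.1}$$

*Case $m=4i$.* For $MSTOP$, apply (G1) and (2.1). For $MSG$, the hypothesis gives $\sigma^n_*\overline{\delta z}=0$. The previous case then gives $P(\rho_2\delta z)=0$. By (G3) and (2.1),
$$0=\sigma^n_*\bar z=P(z)\,x^i\in\pi_{4i}(L^n;\mathbb Z/8).$$
The element $x^i$ has order 8 in this group, so $P(z)=0$.

*Case $m\equiv1$.* By (G4) and (L2), it suffices to treat $MSG$. The Cartan formula gives
$$R(\xi\times\eta)=V^2(\xi)\times R(\eta)+R(\xi)\times V^2(\eta).$$
Since $\rho_2l^G=V^2$, the period $P(z)$ is the value of $RU$ on $\bar z$. Represent $\bar z$ by a $\mathbb Z/2$-normal space $Y$, and form $Y'$ by identifying the two copies in its boundary. Then
$$P(z)=\sum_{2a+2b+1=m}\langle v_{2a}\,Sq^1v_{2b},[Y']\rangle.$$
We show that this number is an algebraic bordism invariant.

Let $D\oplus D\to C$ be an $m$-dimensional $\mathbb Z/2$-normal complex. Using mapping cylinders, take all boundary inclusions to be degreewise split. Form the pushout $C'=C\cup_{D\oplus D}D$ along the fold map. The chain bundles glue, so $C'$ has Wu classes. The Bockstein of $C'$ defines $Sq^1$.

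The leading term of the symmetric structure is a chain $\varphi_C\in(C\otimes C)_m$. Its boundary in $C'\otimes C'$ is $\pm2\varphi_D$, so it is a cycle mod 2 there. Define
$$w(C)=\sum_{2a+2b+1=m}\langle v_{2a}\otimes Sq^1v_{2b},\varphi_C\rangle\in\mathbb Z/2.$$
For the chain complex of $Y$, the chain $\varphi_C$ is the diagonal of the fundamental chain. Hence $w(C)=P(z)$.

A null-bordism of $C$ consists of normal pairs $D\to E$ and $C\cup_{D\oplus D}(E\oplus E)\to W$. Put $W'=W\cup_{E\oplus E}E$. The Wu classes of $C'$ are restricted from $W'$. In $W'\otimes W'$, the boundary of $\varphi_W$ is $\pm\varphi_C\pm2\varphi_E$, so $\varphi_C$ bounds mod 2. Therefore $w(C)=0$. By (L3), such a null-bordism exists when $\sigma^n_*\bar z=0$. ∎

## 4. Descent

Let $c$ be the classical system on $M$.

**Step 1: $c$ comes from $L$.** Let $\iota:F\to M$ be the fibre of $\sigma$. It is bounded below and of finite type, since $M$ and $L$ are. For $z\in\Omega_m(F;\mathbb Z/d)$,
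$$\sigma_*\overline{\iota_*z}=\overline{\sigma_*\iota_*z}=0.$$
By Proposition 3, all periods of $\iota^*c$ vanish. By Lemma 1, $\iota^*c=0$. By exactness there is a system $\Phi$ on $L$ with $\sigma^*\Phi=c$.

**Step 2: $\Phi_m$ is an isomorphism on $\pi_m$ for $m\ge4$.** For $i\ge1$, consider these elements of $\pi_*M$:
$$y_{4i}=[\mathbb{CP}^2]^i,\qquad y_{4i+1}=[\mathbb{CP}^2]^{i-1}[SU(3)/SO(3)],\qquad y_{4i+3}=[\mathbb{CP}^2]^i\phi.$$
The last is used only for $MSG$. In each case $c_m(y_m)=1$:

- for $y_{4i}$, by the signature theorem and (G4);
- for $y_{4i+1}$, by (2.2) and because $R_5=v_2Sq^1v_2+Sq^1v_4$ equals $w_2w_3\ne0$ on $SU(3)/SO(3)$;
- for $y_{4i+3}$, by (2.2), (3.1) and Lemma 2.

So $\Phi_m(\sigma_*y_m)=1$. By (L1), $\pi_mL$ is isomorphic to the cyclic coefficient module of $\Phi_m$. Hence $\Phi_m$ is an isomorphism on $\pi_m$, and $\sigma_*y_m$ is a generator.

**Step 3: low degrees.** For $z\in\Omega_m(M;\mathbb Z/d)$, the elements $x_*z$ and $\mathbb{CP}^2\times z$ have the same image in $\pi_{m+4}(M;\mathbb Z/d)$. Proposition 3, applied to their difference, gives
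$$P_{\tau c}(z)=P_c(x_*z)=P_c(\mathbb{CP}^2\times z)=P_c(z).$$
By Lemma 1, $\tau c=c$.

Put $\Psi=\tau\Phi$. Then $\sigma^*\Psi=\tau c=c$. By Step 2 and (L1), $\Psi_m$ is an isomorphism on $\pi_m$ for all $m\ge1$, and $\Psi_0(1)=1$. By Whitehead's theorem, the components of $\Psi$ give the equivalences in (1) and (2), with the required pullbacks.

## 5. Periodicity, uniqueness and compatibility

For an $MSO$-module $E$ and a map $g:W\to E$, let $\hat g$ be the composite
$$H\wedge W\xrightarrow{t\wedge g}MSO\wedge E\longrightarrow E.$$
It extends $g$, and the construction commutes with module maps. Taking $g=\mathrm{id}$ shows that the Hurewicz map of $E$ is injective.

**Lemma 4.** *The map $\sigma_*:\pi_mM\to\pi_mL$ is split surjective for $m\ge4$.*

*Proof.* It suffices to show that $y_m$ has the same order as the generator $\sigma_*y_m$. The manifold $SU(3)/SO(3)$ has order 2 in $\Omega_5=\mathbb Z/2$. It remains to prove that $2\phi=0$ and $8[\mathbb{CP}^2]=0$ in $\pi_*MSG$. We may check this in $H_*(MSG)\cong H_*(BSG)$.

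Since $BSG$ is simply connected, $H_3(BSG)$ is a quotient of $\pi_3BSG=\mathbb Z/2$. So $2\phi=0$.

Let $\lambda$ be the hyperplane bundle on $\mathbb{CP}^2$. Let $\nu:\mathbb{CP}^2\to BSG$ classify the stable normal bundle $-3\lambda$. The self-map $\psi$ of $\mathbb{CP}^2$ that cubes the homogeneous coordinates has degree 9, and $\psi^*\lambda=\lambda^{\otimes3}$. The fibrewise cubing map $\lambda\to\lambda^{\otimes3}$ has odd degree, so these two bundles define the same 2-local stable spherical fibration [Ad, Thm. 1.1]. Hence $\nu\psi\simeq\nu$, and $9\nu_*[\mathbb{CP}^2]=\nu_*[\mathbb{CP}^2]$. ∎

**Lemma 5.** *The map $x:\Sigma^4L\to L$ factors through $\sigma$.*

*Proof.* Let $W$ be a wedge with one summand for each nonzero group $\pi_m\Sigma^4L$. The summand is $S^m$ if the group is $\mathbb Z_{(2)}$, and $S^m\cup_de^{m+1}$ if it is $\mathbb Z/d$. Choose $g:W\to\Sigma^4L$ taking the bottom cells to generators. Then $\hat g$ is an isomorphism on homotopy groups, hence an equivalence.

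We lift $xg$ to a map $h:W\to M$, one summand at a time. On a bottom cell, use the splitting of Lemma 4. If there is a top cell, the chosen element is killed by $d$, so the map extends over it. The difference $\sigma h-xg$ then factors through $S^{m+1}$. Remove it by changing $h$ on the top cell, using surjectivity on $\pi_{m+1}$.

Now $\sigma\hat h=x\hat g$, so $x=\sigma\hat h\hat g^{-1}$. ∎

By Lemma 5, every graded class $a$ on $L$ satisfies
$$\sigma^*a=0\ \Longrightarrow\ \tau a=0.$$
Taking $a=\Psi-\Phi$ gives $\tau\Psi=\Psi$, so $\Psi$ is periodic. The same implication shows that a periodic class killed by $\sigma^*$ is zero. This gives uniqueness and completes (1) and (2).

The classes $p^*l^n-\rho_8l^s$, $p^*r^n-r^s$ and $p^*k^n$ are periodic. By (L2) and (G4), they pull back to zero on $MSTOP$. They therefore vanish, which proves (3).

## 6. Odd primes

Now invert 2 instead. By (L1), $L^n[\frac12]\simeq H\mathbb Z[\frac12]$. The map $\sigma^n$ preserves the unit, so it is the Thom class.

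Put $K=KO[\frac12]$, with $\pi_*K=\mathbb Z[\frac12][b^{\pm1}]$ and $|b|=4$. We recall the ingredients of Sullivan's construction [Su, Ch. 6], [MM2, Chs. 4, 5].

- There is a ring map $\Delta_{SO}:MSO\to K$ sending $[N^{4i}]$ to $\operatorname{sign}(N)b^i$. It induces the Conner–Floyd isomorphism $\Omega_*(X)\otimes_{\Omega_*}\pi_*K\cong K_*(X)$.
- For finite $X$, a class $a\in K^0(X)$ is determined by its periods $\langle a,\Delta_{SO*}z\rangle$. Here $z\in\Omega_{4i}(X;\mathbb Z/d)$, with $d$ odd or zero.
- On $MSPL[\frac12]\simeq MSTOP[\frac12]$, the class $\Delta$ is defined by the periods $\operatorname{sign}(\bar z)b^i$.

**Lemma 6.** *Let $X=\bigcup X_j$ be an increasing union of finite spectra, with rational homology concentrated in degrees divisible by 4. A map $X\to K$ is determined by its restrictions to the $X_j$.*

*Proof.* For each $j$ and large $j'$, the map $K^{-1}(X_{j'})\to K^{-1}(X_j)$ is rationally zero. These are finitely generated $\mathbb Z[\frac12]$-modules, so its image is finite. The Mittag-Leffler condition holds, and the $\lim^1$ term of the Milnor sequence vanishes. ∎

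Put $\Lambda=L^s[\frac12,x^{-1}]$. By (2.1), the rule $z\otimes b^i\mapsto x^i\sigma^s_*z$ defines a multiplicative transformation of homology theories
$$K_*(X)\cong\Omega_*(X)\otimes_{\Omega_*}\pi_*K\longrightarrow\Lambda_*(X).$$
It is an isomorphism on coefficients. By Brown–Adams representability, it is induced by an equivalence $\kappa:K\to\Lambda$.

By Spanier–Whitehead duality, $\kappa$ respects products, and satisfies $\kappa\Delta_{SO}=\sigma^s|_{MSO}$, after restriction to finite subspectra. Lemma 6, applied to $K\wedge K$ and $MSO$, shows that both statements hold globally.

Thus $\kappa^{-1}\sigma^s:MSTOP\to K$ is a ring map extending $\Delta_{SO}$. Its period on $z$ is therefore $\kappa^{-1}_*\sigma^s_*\bar z$, which equals $\operatorname{sign}(\bar z)b^i$ by (2.1). So it agrees with $\Delta$ on finite subspectra, and globally by Lemma 6. Passing to connective covers proves (4), and completes the proof of the Theorem. ∎

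## 7. Bundles

*Proof of the Corollary.* By (1)–(3), the map $p$ is 2-locally the product of:

- identity maps in degrees $0$ and $4i+1$;
- the reductions $\Sigma^{4i}H\mathbb Z_{(2)}\to\Sigma^{4i}H\mathbb Z/8$ for $i>0$;
- the maps $0\to\Sigma^{4i+3}H\mathbb Z/2$.

By (2) and the Thom isomorphism, a lift of the $L^n$-orientation of $\xi$ therefore amounts to a lift of the positive-degree part of $l^G(\xi)$ together with a null-homotopy of $k^G(\xi)$. This proves (a)⇔(b).

Localizing the correspondence in (L2) fibrewise gives (a)⇔(d).

The Madsen–Milgram classes are the components of $BSG\to B(G/TOP)_{(2)}$ under their splitting of the target into Eilenberg–Mac Lane spaces [MM1]. They vanish on $\xi$ exactly when its map to $B(G/TOP)_{(2)}$ is null. This gives (c)⇔(d). As in [Hu], no term-by-term formula for these classes is asserted.

Away from 2, part (4) identifies lifts of the $L^n$-orientation with $ko[\frac12]$-orientations refining $U$. Since $Th(\xi)$ is connective, these are the same as such $KO[\frac12]$-orientations. Now apply (L2). ∎

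**Remark (products).** Product formulas on the L-spectra now follow from the classical ones. Let $\mu$ be the multiplication of $L$. The Whitney sum formulas of [MS] and [BM, §9] transfer to give
$$\mu^*l=l\times l+4(r\times k+k\times r),$$
$$\mu^*r=r\times\rho_2l+\rho_2l\times r,\qquad \mu^*k=k\times\rho_2l+\rho_2l\times k,$$
with $k=0$ on $L^s$. To see this, let $D$ be the difference of the two sides of one formula. The classical formula says that $(\sigma\wedge\sigma)^*D=0$. By Lemma 5, $(x\wedge x)^*D=0$. Periodicity then gives $D_m=(x\wedge x)^*D_{m+8}=0$.
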